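\documentclass[preprint,pra,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{Below the $sp(2^{n})$ bound: state control of $n$ qubits with a Lie algebra of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact control of the pure states of $n$ qubits requires a Lie algebra at least as large as $sp(N)$, of dimension $N(N+1)/2$ with $N=2^{n}$. We show that this bound disappears when an error $\epsilon$ is allowed and $r$ ancilla qubits take part in the coherent evolution. For fixed small $\epsilon$, and $r$ above a constant, the least sufficient dimension is $1+N/(n+r)$ up to a factor $O(n^{2})$. In particular, one algebra $so(m)$, with $m$ depending only on $\epsilon$, controls the states of any number of qubits if exponentially many ancillas are supplied. With only $\log(1/\epsilon)+O(1)$ ancillas, dimension $O(N/\epsilon)$ suffices. Both relaxations are needed. Without ancillas, a worst-case transfer fidelity above $1/2$ already implies exact state controllability, and the constant $1/2$ is optimal. Without error, no number of ancillas improves on $sp(N)$, apart from one small case left open at $n=4$.
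\end{abstract}

\maketitle

\section{INTRODUCTION}

Steering a quantum system between prescribed states is a basic task in chemical dynamics and quantum information processing. Whether it can be done is decided by the Lie algebra that the available Hamiltonians generate. For $N$ levels, $su(N)$ gives every gate \cite{Ramakrishna}, while state-to-state control needs less: up to a global phase, it holds precisely for $su(N)$ and for $sp(N)$, the algebra of the $N\times N$ unitary symplectic matrices \cite{MS,AD}. Cabrera, Rangan, and Baylis \cite{CRB} gave control schemes for $n$ qubits based on $sp(N)$, of dimension $N(N+1)/2$, and showed that this algebra requires a symmetric spectrum.

Three later lines of work bear on whether a still smaller algebra can serve. First, a system that is not state controllable has two states whose orbits are separated by a universal angle. Gauthier and Rossi \cite{GR} proved this apart from some spin representations, and Gorodski, Lange, Lytchak, and Mendes \cite{GLLM} proved it in general, with a constant of about $1/30$ for connected groups. Second, superdense coding of quantum states \cite{HHL,AHSW} approximately prepares any $N$-level state by acting on one half of an entangled pair of registers. Read as a control scheme with ancillas, it uses an algebra of dimension $N^{1+o(1)}$ at fixed error. This is the best bound we know for coherent evolution. Third, Cai, Govindarajan, and Junge \cite{CGJ} obtain state transitivity from a group of polynomial dimension, but their dynamics is open, with repeated preparation and discarding of environment qubits.

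We keep the evolution closed. The $n$ qubits and $r$ ancilla qubits obey
\begin{equation}
\dot{x}(t)=\Big(A+\sum_{i}u_{i}(t)B_{i}\Big)x(t),\qquad x(t)\in\mathbb{C}^{N}\otimes\mathbb{C}^{2^{r}},\quad N=2^{n},
\label{control}
\end{equation}
with anti-Hermitian $A$ and $B_{i}$. Let $\mathfrak{g}$ be the Lie algebra they generate and $G$ its connected group. The reachable propagators are dense in $G$ \cite{JS,AD}. The ancillas start in $|0\rangle$ and must return to it, so initial and target states lie in $W=\mathbb{C}^{N}\otimes|0\rangle$. The worst-case transfer fidelity is
\begin{equation}
F=\inf_{\substack{x,y\in W\\ \|x\|=\|y\|=1}}\ \sup_{U\in G}|\langle y,Ux\rangle|^{2}.
\end{equation}
We write $d(n,r,\epsilon)$ for the least dimension of an algebra with $F\geq1-\epsilon$. The known result is $d(n,0,0)=N(N+1)/2$.

In this paper, we show that \emph{for every $0<\epsilon<1$ there is a constant $C_{\epsilon}$ such that}
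\begin{equation}
d(n,r,\epsilon)\leq C_{\epsilon}\Big(1+\frac{N\log^{2}r}{r}\Big)\qquad\text{for all }n\text{ and all }r\geq C_{\epsilon}.
\label{main}
\end{equation}
\emph{For $r\geq C_{\epsilon}n^{2}N$ a single algebra $so(m)$ suffices, where $\log m\leq C\epsilon^{-2}\log^{5}(2/\epsilon)$ independently of $n$.} Logarithms are to base 2, and $C,c$ denote positive constants that may change from line to line and are absolute unless stated otherwise. We also prove
\begin{align}
d(n,r,\epsilon)&\leq CN/\epsilon &&\text{for } r\geq\log(1/\epsilon)+C, \label{few}\\
d(n,r,\epsilon)&\geq cN/(n+r) &&\text{for } \epsilon\leq0.02, \label{lower}\\
d(n,0,\epsilon)&=N(N+1)/2 &&\text{for } \epsilon<1/2, \label{half}\\
d(n,r,0)&=N(N+1)/2 &&\text{for all } r \text{ and all } n\neq4. \label{exact}
\end{align}
Equations (\ref{main}) and (\ref{lower}) fix the least dimension to within a factor $O(n^{2})$ at fixed $\epsilon\leq0.02$. Equation (\ref{half}) comes from a new sufficient condition for exact controllability in the setting of Ref.~\cite{CRB}, namely $F>1/2$. It replaces the angle of Refs.~\cite{GR,GLLM} by its optimal value $\pi/4$ for connected unitary groups.

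As in Ref.~\cite{CRB}, the free Hamiltonian is counted as part of the algebra, so it must belong to the algebras we construct. These are semisimple and hence have two generators \cite{Kuranishi}, so that $A$ and one control field are enough in Eq.~(\ref{control}).

\section{SUFFICIENT CONDITION FOR APPROXIMATE STATE CONTROL}

Let a group $H$ act unitarily on a space $V$. We say that $H$ \emph{$\delta$-covers} a subspace $W\subset V$ if there is a unit vector $v$, the pass state, such that every unit vector of $W$ lies within distance $\delta$ of some $e^{i\theta}hv$ with $h\in H$. Any two unit vectors of $W$ can then be brought within $2\delta$ of each other, up to phase, so that
\begin{equation}
F\geq1-4\delta^{2}.
\label{cover}
\end{equation}
It is enough to cover any $N$-dimensional subspace of any space of dimension at most $2^{r}N$. We can pad the space with levels on which the group acts trivially, and then change basis so that the subspace becomes $\mathbb{C}^{N}\otimes|0\rangle$.

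We use Dvoretzky's theorem in the form given by Aubrun, Szarek, and Werner \cite{ASW}. There is an absolute $c_{0}>0$ such that, if $f$ is a 1-Lipschitz function on the unit sphere of $\mathbb{C}^{M}$ with $f(e^{i\theta}x)=f(x)$, then $f$ stays within $\delta$ of its mean on the unit sphere of some subspace of dimension $\lfloor c_{0}\delta^{2}M\rfloor$.

Let $Z,Z'\in\mathbb{C}^{M}$ have independent complex Gaussian entries with $\mathbb{E}|Z_{j}|^{2}=1$. Our sufficient condition is that \emph{a compact group $H$ acting on $\mathbb{C}^{M}$ $2\delta$-covers some $N$-dimensional subspace whenever}
\begin{equation}
\Big(\frac{1}{M}\,\mathbb{E}\min_{h\in H}\|Z-hZ'\|^{2}\Big)^{1/2}+\frac{2}{\sqrt{M}}\leq\delta
\qquad\text{and}\qquad M\geq\frac{N}{c_{0}\delta^{2}}.
\label{condition}
\end{equation}
To see this, put $x=Z/\|Z\|$ and $v=Z'/\|Z'\|$. We have
\[
\mathbb{E}\big\|x-Z/\sqrt{M}\big\|\leq\mathbb{E}\big|\|Z\|^{2}/M-1\big|\leq1/\sqrt{M},
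\]
and likewise for $v$. Hence $\mathbb{E}\min_{h}\|x-hv\|\leq\delta$. For some fixed $v$, the function $f(x)=\min_{h,\theta}\|x-e^{i\theta}hv\|$ therefore has mean at most $\delta$. It is 1-Lipschitz and phase invariant, and Dvoretzky's theorem gives the subspace.

\subsection{Example: Two-Register Control}

Let $H=U(a)\times U(a)$ act on $\mathbb{C}^{a}\otimes\mathbb{C}^{a}$, viewed as the $a\times a$ matrices. Up to a global phase, this group is generated by $su(a)\oplus su(a)$. Aligning the singular vectors of $Z$ and $Z'$ gives
\[
\min_{h}\|Z-hZ'\|^{2}\leq\sum_{j=1}^{a}\big(s_{j}(Z)-s_{j}(Z')\big)^{2},
\]
where $s_{j}$ are the ordered singular values. Each $s_{j}$ is a 1-Lipschitz function of the matrix, so its variance is at most $1/2$ by the Gaussian Poincar\'e inequality \cite{LedouxBook}. The sum thus has mean at most $a$, and Eq.~(\ref{condition}) holds once $a\geq9/\delta^{2}$ and $a^{2}\geq N/(c_{0}\delta^{2})$.

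Take $\delta=\sqrt{\epsilon}/4$. If $N\epsilon\geq1$, both requirements are met by $a=\lceil C\sqrt{N/\epsilon}\,\rceil$. The algebra and the Hilbert space then have dimension $O(N/\epsilon)$, and Eq.~(\ref{cover}) gives $F\geq1-\epsilon$. If $N\epsilon<1$, the algebra $sp(N)$ itself has dimension below $N/\epsilon$. This proves Eq.~(\ref{few}). The scheme is a refinement of superdense coding \cite{HHL,AHSW} in which both registers are driven and the pass state is not maximally entangled.

\subsection{Example: Permutation Control}

Let $H=(S_{q})^{k}$ permute the coordinates within each of $k$ blocks of length $q\geq2$, so that $M=qk$. For two independent samples of $q$ Gaussian points in the plane, Ledoux \cite{Ledoux} proved
\[
\mathbb{E}\min_{\sigma\in S_{q}}\sum_{j=1}^{q}|Z_{j}-Z'_{\sigma(j)}|^{2}\leq C\log^{2}q .
\]
Equation (\ref{condition}) therefore holds with
\begin{equation}
q=\lceil C\delta^{-2}\log^{2}(2/\delta)\rceil,\qquad k=\lceil N/(c_{0}\delta^{2}q)\rceil .
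\label{qk}
\end{equation}
Only the number of blocks depends on $N$. We show next that many blocks can be driven independently by one fixed Lie group.

\section{REPRESENTATION OF PERMUTATIONS BY ROTATIONS}

Let $H$ act on $V$ and $G$ on $V'$. We say that $G$ \emph{$\eta$-simulates} $H$ if there is an isometry $J:V\to V'$ such that for each $h\in H$ some $g\in G$ satisfies
\begin{equation}
\|gJ-Jh\|\leq\eta
\end{equation}
in operator norm. If $H$ $\delta$-covers $W$, then $G$ $(\delta+\eta)$-covers $JW$. If each $G_{j}$ $\eta$-simulates $H_{j}$, then $\prod G_{j}$ $\eta$-simulates $\prod H_{j}$ on the direct sum of the spaces, with the same $\eta$. Throughout this section $0<\delta<1/2$.

\subsection{From Permutations to Triangular Matrices}

Let $P$ be the group of all maps of $\ell$-bit strings of the form
\begin{equation}
\xi_{j}\mapsto\xi'_{j}=\xi_{j}+\beta_{j}(\xi_{1},\dots,\xi_{j-1})\pmod 2,\qquad j=1,\dots,\ell,
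\label{tree}
\end{equation}
with arbitrary Boolean functions $\beta_{j}$. It permutes the basis of $\mathbb{C}^{m}$, where $m=2^{\ell}$, and has order $2^{m-1}$. By Sylow's theorem in $GL_{m}(\mathbb{F}_{2})$, it is isomorphic to a group of upper triangular $m\times m$ matrices over $\mathbb{F}_{2}$ with unit diagonal.

Let $T$ be the set of transpositions in $S_{q}$, and take
\begin{equation}
\ell=\lceil q^{2}\ln(4q/\delta^{2})\rceil .
\label{ell}
\end{equation}
We claim that \emph{a product of $|T|^{\ell}$ copies of $P$, each acting on its own summand $\mathbb{C}^{m}\otimes\mathbb{C}^{q}$, $\delta$-simulates $S_{q}$ on $\mathbb{C}^{q}$.} The proof couples two random-transposition walks. The use of the maps (\ref{tree}) as couplings goes back to Vershik \cite{Vershik}.

Label the summands by $\tau\in T^{\ell}$, put $w_{\tau}(\xi)=\tau_{1}^{\xi_{1}}\cdots\tau_{\ell}^{\xi_{\ell}}$, and define the isometry
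\[
J\psi=(2|T|)^{-\ell/2}\sum_{\tau,\xi}|\tau,\xi\rangle\otimes w_{\tau}(\xi)^{-1}\psi .
\]
Given $\sigma\in S_{q}$, set $\Delta_{0}=\sigma$ and
\[
\Delta_{j}=\tau_{j}^{\xi_{j}}\big(\tau_{j}^{\beta_{j}}\Delta_{j-1}\big)\tau_{j}^{\xi_{j}},
\]
where $\beta_{j}=1$ if the two points exchanged by $\tau_{j}$ lie in the same cycle of $\Delta_{j-1}$, and $\beta_{j}=0$ otherwise. For fixed $\tau$, the bit $\beta_{j}$ depends only on $\xi_{1},\dots,\xi_{j-1}$. The rule thus defines one element of $P$ for each $\tau$, and we call their direct sum $g$. By construction, $\Delta_{\ell}=w_{\tau}(\xi')^{-1}\sigma\,w_{\tau}(\xi)$.

Let $|\Delta|$ be $q$ minus the number of cycles of $\Delta$. Conjugation preserves this number. When $\beta_{j}=1$ a cycle is split, and the number falls by one. A cycle of length $l$ contains $l(l-1)/2\geq l-1$ pairs, so at least $|\Delta_{j-1}|$ choices of $\tau_{j}$ give $\beta_{j}=1$. For uniformly random $\tau$ and $\xi$ it follows that
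\[
\mathbb{E}|\Delta_{j}|\leq\big(1-1/|T|\big)\,\mathbb{E}|\Delta_{j-1}|,\qquad
\Pr(\Delta_{\ell}\neq1)\leq q\,e^{-\ell/|T|}\leq\delta^{2}/4 .
\]
The components of $gJ\psi$ and $J\sigma\psi$ along $|\tau,\xi'\rangle$ are proportional to $w_{\tau}(\xi)^{-1}\psi$ and $w_{\tau}(\xi')^{-1}\sigma\psi$, and they agree when $\Delta_{\ell}=1$. Hence $\|gJ-J\sigma\|^{2}\leq4\Pr(\Delta_{\ell}\neq1)\leq\delta^{2}$, as claimed.

\subsection{From Triangular Matrices to Rotations}

In this subsection constants may depend on $m$ and $\delta$, but on nothing else. We claim that \emph{for every $b\geq2$ and every unitary representation $\rho$ of $P^{b}$ on a finite-dimensional space $V$, the single group $SO(m)$ $7\delta$-simulates $P^{b}$ in a representation of dimension at most}
\begin{equation}
2^{Cb\log^{2}b}\dim V .
\label{size}
\end{equation}
The $b$ triangular matrices will be stored in the digits of one very small rotation. The argument combines a contraction \cite{IW} of $SO(m)$ to the triangular group with the F\o lner-set averaging used for amenable groups \cite{BHV}.

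\emph{Packing.} There are at least $2^{j}/j$ irreducible polynomials of degree at most $j$ in $\mathbb{F}_{2}[\zeta]$. We can therefore choose $b$ distinct ones, $\chi_{1},\dots,\chi_{b}$, of total degree $L$ with $2\leq L\leq Cb\log b$. Let $p=(p_{1},\dots,p_{b})\in P^{b}$. By the Chinese remainder theorem there is an upper triangular matrix $u_{p}$ over $\mathbb{Z}[\zeta]$, with unit diagonal, such that
\[
u_{p}\equiv p_{j}\pmod{2,\chi_{j}},\qquad j=1,\dots,b .
\]
Its entries can be taken of degree below $L$, with coefficients 0 or 1. The matrix logarithm $Y_{p}$ of $u_{p}$ is strictly upper triangular over $\mathbb{Q}[\zeta]$. Define an antisymmetric matrix $X_{p}$ and its exponential by
\begin{equation}
(X_{p})_{ij}=s^{\,j-i}(Y_{p})_{ij}\quad(i<j),\qquad g_{p}=\exp X_{p}.
\end{equation}
For real $\zeta$ and $s$, the matrix $g_{p}$ lies in $SO(m)$.

We first treat $\zeta$ and $s$ as formal variables, and let $\Gamma$ be the group generated by the $g_{p}$ modulo $s^{m}$. It lies in the ring of matrices over $\mathbb{Q}[\zeta,s]/(s^{m})$ whose $(i,j)$ entry is divisible by $s^{|i-j|}$. On this ring, keep the coefficient of $s^{j-i}$ in each entry with $j\geq i$, and set the other entries to zero. This map is a ring homomorphism, because $|i-l|+|l-j|=j-i$ only when $i\leq l\leq j$. It sends $X_{p}$ to $Y_{p}$, and hence $g_{p}$ to $u_{p}$. Reducing modulo each $(2,\chi_{j})$ then gives a homomorphism
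\[
\varphi:\Gamma\to P^{b},\qquad\varphi(g_{p})=p .
\]

\emph{An almost invariant set.} Let $S\subset\Gamma$ consist of the identity, the $g_{p}$, and their inverses. In a product of $R$ elements of $S$, the coefficient of $s^{i}$ with $i<m$ is a sum of at most $R^{i}$ products, each of at most $i$ Taylor coefficients of generators. Its entries are therefore polynomials in $\zeta$ of degree at most $CL$. Their coefficients have size at most $(RL)^{C}$ and are multiples of $1/Q$, where the integer $Q$ depends only on $m$. Counting such polynomials gives $|S^{R}|\leq(RL)^{CL}$.

This bound is incompatible with growth by a factor $1+\delta^{2}$ at each of $C'L^{2}$ successive steps, if $C'$ is large. Hence, for some $R\leq CL^{2}$, the set $\mathcal{B}=S^{R}$ satisfies
\begin{equation}
|S\mathcal{B}|\leq(1+\delta^{2})|\mathcal{B}| .
\label{folner}
\end{equation}

\emph{Numerical values.} Consider words of length at most $R+1$ in $S$. A nonzero integer polynomial has no integer root larger than all of its coefficients in modulus. We can thus fix an integer $\zeta\leq L^{C}$ at which any two distinct polynomial entries of these words differ by at least $1/Q$.

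With this $\zeta$ there is a number $1\leq\Lambda\leq L^{CL}$ such that $\|X_{p}\|\leq\Lambda|s|/(R+1)$ for all $p$ and all complex $|s|\leq1$. Each word $w(s)$ is then bounded by $e$ on the disk $|s|\leq1/\Lambda$, and by Cauchy's estimate its $i$th Taylor coefficient has norm at most $e\Lambda^{i}$. Now fix $s=c\Lambda^{-m}$ with $c$ small, and put $\kappa=s^{m-1}/(4Q)$. Two words that are equal in $\Gamma$ satisfy
\begin{equation}
\|w-w'\|\leq4e(\Lambda s)^{m}=16eQc\,\kappa .
\label{near}
\end{equation}
Two words that differ in $\Gamma$, first at order $i\leq m-1$, satisfy
\begin{equation}
\|w-w'\|\geq s^{i}/Q-4e(\Lambda s)^{i+1}\geq2\kappa .
\label{far}
\end{equation}

\emph{The isometry.} Let $SO(m)$ act on $L^{2}(SO(m))\otimes V$ by left translation on the first factor. Let $f$ be the normalized function proportional to $\max(0,\kappa-\|g-1\|)$. It is Lipschitz, and balls of radii $\kappa$ and $\kappa/2$ have comparable volumes, so
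\[
\|\nabla f\|\leq C/\kappa,\qquad\|wf-w'f\|\leq C\|w-w'\|/\kappa .
\]
By Eq.~(\ref{near}), with $c$ small enough, the translates of $f$ by two words equal in $\Gamma$ differ by at most $\delta$. By Eq.~(\ref{far}), the translates by words different in $\Gamma$ have disjoint supports.

For each $\gamma\in S^{R+1}$ choose a shortest word that represents it, and let $f_{\gamma}$ be the corresponding translate. The $f_{\gamma}$ are orthonormal, so
\begin{equation}
J\psi=|\mathcal{B}|^{-1/2}\sum_{\gamma\in\mathcal{B}}f_{\gamma}\otimes\rho(\varphi(\gamma))^{-1}\psi
\end{equation}
is an isometry. The differences $g_{p}f_{\gamma}-f_{g_{p}\gamma}$ have norm at most $\delta$, and they have disjoint supports for distinct $\gamma\in\mathcal{B}$. For a unit vector $\psi$, the vector $g_{p}J\psi$ is therefore within $\delta$ of
\[
|\mathcal{B}|^{-1/2}\sum_{\gamma\in g_{p}\mathcal{B}}f_{\gamma}\otimes\rho(\varphi(\gamma))^{-1}\rho(p)\psi .
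\]
This is $J\rho(p)\psi$ with $\mathcal{B}$ replaced by $g_{p}\mathcal{B}$. By Eq.~(\ref{folner}), the two sets have a symmetric difference of size at most $2\delta^{2}|\mathcal{B}|$. Hence $\|g_{p}J-J\rho(p)\|\leq(1+\sqrt{2})\delta$.

\emph{Finitely many levels.} Because the supports are disjoint, $\|\nabla J\psi\|\leq(C/\kappa)\|\psi\|$. Let $\Pi$ project onto the eigenfunctions of the bi-invariant Laplacian with eigenvalue at most $(C/\kappa\delta)^{2}$. Then $\|(1-\Pi)J\|\leq\delta$, and $\Pi$ commutes with translations. By Weyl's law, its rank on $L^{2}(SO(m))$ is at most $\kappa^{-C}\leq L^{CL}$. The isometry $J'=\Pi J(J^{\dagger}\Pi J)^{-1/2}$ maps into the range of $\Pi$ and satisfies $\|J'-J\|\leq2\delta$. It therefore simulates $P^{b}$ with error at most $(5+\sqrt{2})\delta<7\delta$. Since $L\log L\leq Cb\log^{2}b$, this proves the claim (\ref{size}).

\section{CONTROL SCHEME OF BOUNDED DIMENSION}

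Given $\epsilon$, take $\delta=\sqrt{\epsilon}/20$, and choose $q,k,\ell$ by Eqs.~(\ref{qk}) and (\ref{ell}). Then $m=2^{\ell}$ does not depend on $n$, and $\ell\leq C\epsilon^{-2}\log^{5}(2/\epsilon)$. In the rest of this section constants depend on $\epsilon$.

The group $(S_{q})^{k}$ $2\delta$-covers an $N$-dimensional subspace. It is $\delta$-simulated by $P^{K}$, with $K=k|T|^{\ell}\leq CN$, where each factor acts on its own summand of dimension $mq$. Divide the $K$ factors into $\lceil K/b\rceil$ packets of $b$, filling the last packet with factors that act trivially. Each packet is $7\delta$-simulated by one copy of $SO(m)$. It follows that $SO(m)^{\lceil K/b\rceil}$ $10\delta$-covers an $N$-dimensional subspace, and Eq.~(\ref{cover}) gives
\[
F\geq1-400\delta^{2}=1-\epsilon .
\]

By Eq.~(\ref{size}), the Hilbert space has dimension at most $N\,2^{C'b\log^{2}b}$. It fits into $n+r$ qubits if $b=\lfloor r/(C'\log^{2}r)\rfloor$, and this $b$ is at least 2 once $r$ exceeds a constant. The control algebra has dimension at most
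\begin{equation}
\Big\lceil\frac{K}{b}\Big\rceil\frac{m(m-1)}{2}\leq C\Big(1+\frac{N\log^{2}r}{r}\Big),
\end{equation}
which is Eq.~(\ref{main}). For $r\geq Cn^{2}N$ we have $b\geq K$, and a single $so(m)$ remains.

Table~\ref{tab} lists some cases. The algebra can be far smaller than the dimension $2N-2$ of the manifold of states. This is possible because the orbit of the pass state does not contain that manifold, but winds close to each of its points.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Error & Ancilla qubits & Lie algebra & Dimension\\ \hline
$0$ & $0$ & $sp(N)$ \cite{AD,CRB} & $N(N+1)/2$\\
$\epsilon$ & $\log(1/\epsilon)+O(1)$ & $su(a)\oplus su(a)$ & $O(N/\epsilon)$\\
$\epsilon$ & $\sqrt{N}$ & copies of $so(m)$ & $O_{\epsilon}(n^{2}\sqrt{N})$\\
$\epsilon$ & $O_{\epsilon}(n^{2}N)$ & $so(m)$ & $O_{\epsilon}(1)$\\ \hline
\end{tabular}
\caption{Lie algebras sufficient for state control of $n$ qubits, for large $N=2^{n}$.}
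\label{tab}
\end{table}

\section{NECESSARY CONDITIONS}

Any algebra of anti-Hermitian matrices is the sum of its center and a semisimple part $\mathfrak{g}'$, whose group $G'$ is compact. We write $M=2^{n+r}$.

\subsection{Number of Ancillas}

We first prove Eq.~(\ref{lower}). Let $F\geq0.98$ and $D=\dim\mathfrak{g}'$. Every element of $G'$ is conjugate to $\exp(2\pi i\sum_{j}\theta_{j}h_{j})$, where the $h_{j}$ are the simple coroots. There are at most $M$ of these, and their eigenvalues are integers of modulus below $M$. We may therefore take $|\theta_{j}|\leq1/2$, so that every element is $e^{X}$ with $X\in\mathfrak{g}'$ and $\|X\|\leq\pi M^{2}$.

The exponential is 1-Lipschitz on anti-Hermitian matrices. Hence, for a fixed unit vector $v\in W$, the orbit $G'v$ has a $0.01$-net of at most $(1+200\pi M^{2})^{D}$ unit vectors $u$.

Choose an orthonormal basis $e_{j}$ of $\mathbb{C}^{M}$ in which the center of $\mathfrak{g}$ is diagonal. The center then changes only the phases of coordinates. For every unit $x\in W$, some $u$ in the net must therefore satisfy
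\[
\phi_{u}(x):=\sum_{j}|x_{j}||u_{j}|\geq\sqrt{0.98}-0.01>0.979 .
\]
For $x$ uniform on the unit sphere of $W$, we have $\mathbb{E}|x_{j}|=\alpha_{N}\|P_{W}e_{j}\|/\sqrt{N}$. Here $P_{W}$ projects onto $W$, and
\[
\alpha_{N}=\frac{\sqrt{N}\,\Gamma(3/2)\Gamma(N)}{\Gamma(N+1/2)}\leq\alpha_{2}<0.943,
\]
since $\alpha_{N+1}/\alpha_{N}=\sqrt{N(N+1)}/(N+1/2)<1$. As $\sum_{j}\|P_{W}e_{j}\|^{2}=N$, the Cauchy--Schwarz inequality gives $\mathbb{E}\phi_{u}<0.943$.

A 1-Lipschitz function on $S^{2N-1}$ exceeds its mean by $\eta$ with probability at most $e^{-(2N-1)\eta^{2}/2}$ \cite{LedouxBook}. Each $u$ thus serves a fraction at most $e^{-cN}$ of the sphere. This forces $(1+200\pi M^{2})^{D}\geq e^{cN}$, which gives Eq.~(\ref{lower}).

\subsection{Control Without Ancillas}

We show that \emph{for $r=0$, either the system is exactly state controllable or $F\leq1/2$.} If $G$ is reducible, then $F=0$. Otherwise its center consists of global phases, and we may replace $G$ by $G'$. Let $u$ be a unit highest-weight vector, of weight $\lambda$. There are two cases.

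Suppose first that no nonzero complex quadratic form vanishes on the orbit $Gu$. We show that the orbit then contains every ray. This is a special case of Kostant's theorem that the orbit is cut out by quadrics \cite{Lichtenstein}, and we follow the minimum-uncertainty argument of Ref.~\cite{DF}.

The vectors $gu\otimes gu$ span the symmetric subspace. Let $H_{a}$ be Hermitian generators, orthonormal for an invariant inner product. The operator $\sum_{a}H_{a}\otimes H_{a}$ commutes with every $g\otimes g$ and has eigenvalue $|\lambda|^{2}$ on $u\otimes u$. It therefore equals $|\lambda|^{2}$ on the symmetric subspace, and
\[
\sum_{a}\langle x,H_{a}x\rangle^{2}=|\lambda|^{2}\qquad\text{for every unit vector }x .
\]
After applying an element of $G$ to $x$, the vector of these expectation values lies in the Cartan subalgebra. There it equals $\sum_{\nu}\|x_{\nu}\|^{2}\nu$, where $x_{\nu}$ is the component of weight $\nu$. All weights have $|\nu|\leq|\lambda|$, with equality only for the Weyl conjugates of $\lambda$, which have multiplicity one. By strict convexity of the norm, $x$ is a weight vector for one such conjugate. Its ray is thus in the orbit of $u$, and the system is state controllable.

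Suppose instead that a nonzero quadratic form vanishes on $Gu$. By the Takagi factorization, in some orthonormal basis it reads $\sum_{j}s_{j}z_{j}^{2}$, with $s_{1}>0$ and $s_{1}\geq s_{j}\geq0$. Every $z\in Gu$ then satisfies
\begin{equation}
s_{1}|z_{1}|^{2}=\Big|\sum_{j>1}s_{j}z_{j}^{2}\Big|\leq s_{1}\big(1-|z_{1}|^{2}\big).
\end{equation}
The first basis vector cannot be reached from $u$ with fidelity above $1/2$, and so $F\leq1/2$.

With the classification of Ref.~\cite{AD}, this proves Eq.~(\ref{half}). It also shows that without ancillas the symmetric spectrum required in Ref.~\cite{CRB} cannot be avoided by tolerating errors: if the spectrum is not symmetric, $F>1/2$ forces $\mathfrak{g}\supseteq su(N)$.

The constant is optimal. For $n\geq2$, let $su(2)\oplus su(N/2)$ act on the first qubit and on the remaining ones. Its orbits on rays are labeled by the Schmidt coefficients $(\cos\theta,\sin\theta)$ with $0\leq\theta\leq\pi/4$. The best fidelity between two orbits is $\cos^{2}(\theta-\theta')$. Hence $F=1/2$, while the dimension is only $N^{2}/4+2$.

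\subsection{Control Without Error}

We show that \emph{if $F=1$, with any number of ancillas, then $\mathfrak{g}$ has a simple ideal with Coxeter number $h\geq N$.} Similar cohomological arguments are used to restrict algebraic maps to flag varieties \cite{Tango,MOS}.

The closure $\bar{G}$ is a compact connected group with semisimple part $G'$. If $F=1$, the projective space $\mathbb{CP}^{N-1}$ of rays in $W$ lies in one orbit of $\bar{G}$. The moment map $\mu(x)(X)=i\langle x,Xx\rangle$ is equivariant, so it sends this orbit onto a coadjoint orbit $\mathcal{O}$.

On tangent vectors $Xx$ and $X'x$ to the orbit, the Fubini--Study form is a fixed nonzero multiple of $\mu(x)([X,X'])$. It is thus the pullback of a multiple of the Kirillov form of $\mathcal{O}$. Restricting to the rays of $W$, we find that the homomorphism
\[
\mu^{*}:H^{*}(\mathcal{O};\mathbb{R})\to H^{*}(\mathbb{CP}^{N-1};\mathbb{R})=\mathbb{R}[z]/(z^{N})
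\]
has $z$ in its image.

By Borel's theorem \cite{Borel}, $H^{*}(\mathcal{O};\mathbb{R})=\mathcal{R}/(I_{1},I_{2},\dots)$. Here $\mathcal{R}$ is the ring of invariants of the Weyl group of a stabilizer, which is a polynomial ring on homogeneous generators. The $I_{j}$ are the basic invariants of the Weyl group of $\mathfrak{g}'$, and their largest degree is the largest Coxeter number $h$ of a simple ideal \cite{Humphreys}. Lifting the images of the generators, we obtain a graded homomorphism $\Phi:\mathcal{R}\to\mathbb{R}[z]$ that induces $\mu^{*}$.

Suppose that $h<N$. Each $\Phi(I_{j})$ has degree below $N$ and vanishes modulo $z^{N}$, so it is zero. Then $\Phi$ factors through the finite-dimensional ring $H^{*}(\mathcal{O};\mathbb{R})$. This is impossible, because its image contains every power of $z$. Hence $h\geq N$.

A classical simple algebra with Coxeter number $h\geq2$ has dimension $h^{2}-1$, $h(h+1)/2$, or $(h+2)(h+1)/2$, each at least $h(h+1)/2$. For the exceptional algebras, the pairs $(h,\dim)$ are
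\[
(6,14),\quad(12,52),\quad(12,78),\quad(18,133),\quad(30,248).
\]
For $N=2^{n}$, the only algebra with $h\geq N$ and dimension below $N(N+1)/2$ is $E_{7}$, at $N=16$. This proves Eq.~(\ref{exact}). For four qubits the argument gives $133\leq d(4,r,0)\leq136$.

\section{SUMMARY}

The dimension $N(N+1)/2$ of $sp(N)$ remains optimal for state control if one allows either ancillas or an error below $1/2$, with the possible exception of $E_{7}$ for four qubits. When both are allowed, the required dimension falls to $1+N/(n+r)$, up to a factor $O(n^{2})$, and eventually to a constant that depends only on the error. These results concern the size of the algebra alone. The generators are not local, the constant $m$ is very large, and we give no bound on the duration or precision of the pulses. It remains open whether the dimension must grow as $\epsilon\to0$ when the number of ancillas is unrestricted.

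\end{document}
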